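\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bc}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\bmu}{\boldsymbol{\mu}}
\numberwithin{equation}{section}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\begin{document}

\title[Embeddings of Demazure modules]{A short proof and the sharp form of the embedding theorem for affine Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an affine Demazure module embeds into a tensor product of Demazure modules of lower level, with the generator going to the tensor product of the generators. This happens precisely when no real root separates the extremal weights. The proof takes a few lines and needs no presentation of the modules. It gives the embedding theorem of Kus and Venkatesh in every case in which its conclusion is true. Their theorem is false as stated: we give a counterexample for $\lie{sl}_2$ and the exact correction of its hypothesis. Independently, we give a short proof of their simplified presentation of Demazure modules.
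\end{abstract}

\maketitle

\section{Introduction}
Let $\lie g$ be a complex simple Lie algebra and $\widehat{\lie g}$ its untwisted affinization. An integral weight $\mu$ of $\lie g$ and a level $\ell\geq 1$ determine a Demazure module $\D_\mu^\ell$, which is generated over the Borel subalgebra of $\widehat{\lie g}$ by an extremal vector $v_\mu$ of weight $\mu+\ell\Lambda_0$. These modules are best understood in low level. It is therefore useful to realize a module of high level inside a tensor product of modules of smaller level.

Brito, Chari and Moura did this for the $\lie g$-stable modules of level two in type $A$ \cite[Theorem 4]{BCM}, in their study of graded limits of prime representations. Kus and Venkatesh \cite{KV} considered arbitrary types, levels and weights. They call a splitting $\mu=\mu_1+\dots+\mu_k$ \emph{$r$-admissible} if it satisfies certain inequalities, recalled in Section~\ref{admissible}. Their main theorem \cite[Theorem 3]{KV} asserts that every such splitting gives an embedding
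\begin{equation}\label{kvmap}
\D_\mu^{rk}\hookrightarrow \D_{\mu_1}^{r}\otimes\cdots\otimes\D_{\mu_k}^{r},\qquad v_\mu\mapsto v_{\mu_1}\otimes\cdots\otimes v_{\mu_k}.
\end{equation}
Their argument starts from Mathieu's presentation \cite{M} and simplifies it by the method of \cite{CV}. It then checks the remaining relations in the tensor product, and obtains injectivity from a surjection derived from work of Kumar.

That statement cannot be proved as it stands, because it is false. For $\lie{sl}_2$ the splitting $-9=-3-3-2-1$ is $1$-admissible, but there is no non-zero map between the two sides of \eqref{kvmap} (Example~\ref{counter}). We prove the strongest possible replacement. The map \eqref{kvmap} exists if and only if there is no positive root $\alpha$ for which a multiple of $2r/(\alpha,\alpha)$ lies strictly between two of the integers $\mu_i(h_\alpha)$, and it is then injective. Theorem~\ref{embed} also allows the factors to have different levels. Corollary~\ref{admissible} restates the condition in the notation of \cite{KV}, where a bound on an average has to be replaced by a bound on a maximum. The admissible splittings exhibited in \cite{KV} satisfy the corrected condition.

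The proof uses three facts from Kac's book \cite{K} and the representation theory of $\lie{sl}_2$. Choose any element of the affine Weyl group which makes the \emph{sum} of the extremal weights dominant. If no real root separates the summands, the same element makes each of them dominant. The required map is then a restriction of the Cartan embedding $V(\Lambda^1+\dots+\Lambda^k)\subseteq V(\Lambda^1)\otimes\cdots\otimes V(\Lambda^k)$.

Restricting the Cartan embedding to Demazure modules is a classical device; see \cite{LLM} and \cite[Section 2.2]{N} for more general constructions. The closest earlier argument is that of \cite[Sections 3.4--3.5]{BCM}, whose key proposition supplies a Weyl group element making both weights of one explicit splitting dominant. It is also a standard property of reflection groups that points separated by no wall lie in a common closed chamber. Our contribution is to show that this condition is exactly the right hypothesis for \eqref{kvmap}, so that no Weyl group element has to be constructed and no relation has to be checked. As an application we find that $1$-admissible splittings, conjectured in \cite{KV} to exist always, exist for all weights and levels only in types $A$ and $C$.

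The simplified presentation of \cite[Section 4.1]{KV} is not needed for the embedding. Since it has other uses, we prove it as well. Here we follow the strategy of Chari and Venkatesh \cite[Sections 2--3]{CV}, and shorten it to a degree estimate for the powers of one generating series. Relations of this kind appear for $\lie{sl}_2$ in \cite{FF}.

\medskip
\textit{Organization of the paper:} Section~\ref{section2} fixes the notation and lists the results we quote. Section~\ref{section3} contains the embedding theorem, its proof and the comparison with \cite{KV}. Section~\ref{section4}, which is independent of Section~\ref{section3}, treats the presentation. All references to \cite{KV} are to the arXiv version.

\section{Preliminaries}\label{section2}

\subsection{} We write $\bz_+$ and $\bn$ for the non-negative and the positive integers. Fix Cartan and Borel subalgebras $\lie h\subseteq\lie b$ of $\lie g$. Let $R^+$ be the set of positive roots, $\theta$ the highest root, and $P$ the weight lattice with fundamental weights $\varpi_1,\dots,\varpi_n$. We normalize the invariant form by $(\theta,\theta)=2$. For $\alpha\in R^+$ put $d_\alpha=2/(\alpha,\alpha)$ and choose an $\lie{sl}_2$-triple $x_\alpha^+,h_\alpha,x_\alpha^-$. For $\mu\in P$ let $R^{\pm}(\mu)=\{\alpha\in R^+:\pm\mu(h_\alpha)\geq0\}$.

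The affine algebra $\widehat{\lie g}=(\lie g\otimes\bc[t,t^{-1}])\oplus\bc c\oplus\bc d$ has the Borel subalgebra
$$\widehat{\lie b}=\lie I[t]\oplus\bc c\oplus\bc d,\qquad \lie I[t]=\lie b\oplus(\lie g\otimes t\bc[t]).$$
Let $\delta$ be the null root, $\widehat W$ the Weyl group and $\widehat P=P\oplus\bz\Lambda_0\oplus\bz\delta$. Here $\Lambda_0(c)=1$, and $\Lambda_0$ vanishes on $\lie h$ and $d$. The real roots are the elements $\beta=\pm\alpha+s\delta$ with $\alpha\in R^+$ and $s\in\bz$. Such a root has root vector $x_\beta=x_\alpha^\pm\otimes t^s$ and coroot $h_\beta=\pm h_\alpha+sd_\alpha c$, so that
\begin{equation}\label{pairing}
(\mu+\ell\Lambda_0)(h_\beta)=\pm\mu(h_\alpha)+sd_\alpha\ell.
\end{equation}

\subsection{} For dominant $\Lambda\in\widehat P$ let $V(\Lambda)$ be the irreducible $\widehat{\lie g}$-module of highest weight $\Lambda$. It is integrable. We use the following facts.
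\begin{enumerate}
\item[(K1)] If $\lambda\in\widehat P$ and $\lambda(c)>0$, then the orbit $\widehat W\lambda$ contains exactly one dominant weight \cite[Propositions 3.12 and 5.8]{K}.
\item[(K2)] The weight multiplicities of an integrable module are $\widehat W$-invariant \cite[Proposition 3.7]{K}.
\item[(K3)] An integrable highest weight module is irreducible \cite[Corollary 10.4]{K}.
\end{enumerate}

\subsection{}\label{string} Given $\mu\in P$ and $\ell\in\bn$, write $\lambda=\mu+\ell\Lambda_0=w\Lambda$ with $w\in\widehat W$ and $\Lambda$ dominant. Let $v_\mu$ span the line $V(\Lambda)_\lambda$. The Demazure module is
$$\D_\mu^\ell=\mathbf U(\widehat{\lie b})v_\mu=\mathbf U(\lie I[t])v_\mu\subseteq V(\Lambda).$$
It is graded by $d$, with $v_\mu$ in degree zero. We have $(\lie h\otimes t\bc[t])v_\mu=0$, because $\lambda+s\delta=w(\Lambda+s\delta)$ is not a weight of $V(\Lambda)$ for $s>0$.

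\begin{lem}
For a real root $\beta$ and $p\in\bz_+$, we have $x_\beta^pv_\mu\neq0$ if and only if $p\leq\max\{0,-\lambda(h_\beta)\}$.
\end{lem}
\begin{proof}
One of the roots $\pm w^{-1}\beta$ is positive, so by (K2) one of $\lambda\pm\beta$ is not a weight of $V(\Lambda)$. Thus $v_\mu$ is a highest or a lowest weight vector of a finite-dimensional module for the copy of $\lie{sl}_2$ attached to $\beta$. In the first case $\lambda(h_\beta)\geq0$ and $x_\beta v_\mu=0$. In the second case $\lambda(h_\beta)\leq0$, and the string through $v_\mu$ has $1-\lambda(h_\beta)$ elements.
\end{proof}

\subsection{} The next theorem is due to Mathieu \cite{M}, following Joseph \cite{J} in finite type. It is recorded in this notation in \cite[Theorem 1]{KV}. We use it only in Section~\ref{section4}.

\begin{thm}\label{mathieu}
The $\lie I[t]$-module $\D_\mu^k$ is generated by $v=v_\mu$ with the defining relations
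$$(h\otimes t^s)v=\delta_{s,0}\mu(h)v,\qquad (x_\alpha^\pm\otimes t^s)^{\max\{0,\,\mp\mu(h_\alpha)-sd_\alpha k\}+1}v=0,$$
where $h\in\lie h$, $\alpha\in R^+$ and $s\in\bz_+$, with $s>0$ in the case of $x_\alpha^-$.
\end{thm}

\section{Embeddings of Demazure modules}\label{section3}

\subsection{} Fix $\mu_1,\dots,\mu_k\in P$ and $r_1,\dots,r_k\in\bn$. Put
$$\mu=\mu_1+\dots+\mu_k,\qquad \ell=r_1+\dots+r_k,\qquad \lambda_i=\mu_i+r_i\Lambda_0,\qquad \lambda=\mu+\ell\Lambda_0.$$
\begin{defn}
The weights $\lambda_1,\dots,\lambda_k$ are \emph{compatible} if, for every real root $\beta$, the integers $\lambda_1(h_\beta),\dots,\lambda_k(h_\beta)$ are all non-negative or all non-positive.
\end{defn}
By \eqref{pairing}, compatibility means that there are no $\alpha\in R^+$, $s\in\bz$ and indices $i,j$ with
\begin{equation}\label{wall}
\mu_i(h_\alpha)/r_i<sd_\alpha<\mu_j(h_\alpha)/r_j.
\end{equation}

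\begin{thm}\label{embed}
There is a map of $\lie I[t]$-modules
$$\D_\mu^\ell\longrightarrow\D_{\mu_1}^{r_1}\otimes\cdots\otimes\D_{\mu_k}^{r_k},\qquad v_\mu\mapsto u:=v_{\mu_1}\otimes\cdots\otimes v_{\mu_k},$$
if and only if $\lambda_1,\dots,\lambda_k$ are compatible. In that case the map is graded and injective.
\end{thm}

\subsection{Proof of Theorem~\ref{embed}} Suppose that the weights are compatible. By (K1) we may choose $w\in\widehat W$ such that $\Lambda=w^{-1}\lambda$ is dominant. Put $\Lambda^i=w^{-1}\lambda_i$. For a simple root $\gamma$ of $\widehat{\lie g}$, the integers $\Lambda^i(h_\gamma)=\lambda_i(h_{w\gamma})$ are all non-negative or all non-positive, and their sum $\Lambda(h_\gamma)$ is non-negative. So they are all non-negative, and each $\Lambda^i$ is dominant.

The integrable module $T=V(\Lambda^1)\otimes\cdots\otimes V(\Lambda^k)$ therefore contains $\D_{\mu_1}^{r_1}\otimes\cdots\otimes\D_{\mu_k}^{r_k}$. Its weight space $T_\Lambda$ is spanned by the tensor product of the highest weight vectors, which generates a copy of $V(\Lambda)$ by (K3). By (K2) the space $T_\lambda$ is also a line. It contains both $u$ and the extremal vector $v_\mu$ of this copy. After rescaling, the inclusion $V(\Lambda)\subseteq T$ thus sends $v_\mu$ to $u$. Its restriction to $\D_\mu^\ell$ is the required graded injective map.

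Conversely, suppose that the map exists. Since $\beta$ and $-\beta$ impose the same condition, it suffices to consider a positive real root $\beta$, so that $x_\beta\in\lie I[t]$. Put $p_i=\max\{0,-\lambda_i(h_\beta)\}$ and $p=\sum_ip_i$. By Lemma~\ref{string},
$$x_\beta^pu=\frac{p!}{p_1!\cdots p_k!}\;x_\beta^{p_1}v_{\mu_1}\otimes\cdots\otimes x_\beta^{p_k}v_{\mu_k}\neq0.$$
Hence $x_\beta^pv_\mu\neq0$, and the lemma gives $p=0$ or $p\leq-\sum_i\lambda_i(h_\beta)$. In the first case all $\lambda_i(h_\beta)$ are non-negative. In the second case each inequality $p_i\geq-\lambda_i(h_\beta)$ is an equality, so all $\lambda_i(h_\beta)$ are non-positive. \qed

\subsection{}\label{admissible} We now take $r_1=\dots=r_k=r$ and recall the definitions of \cite[Section 4.2]{KV}. Let $\mathcal P(\mu,k)$ be the set of $k$-tuples in $P$ with sum $\mu$. An element $\bmu=(\mu_1,\dots,\mu_k)$ of this set is \emph{pre-admissible} if $R^\pm(\mu)\subseteq R^\pm(\mu_i)$ for all $i$ and both signs. For such an element and $\alpha\in R^+$ put
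$$y_i=|\mu_i(h_\alpha)|,\qquad y=\max_iy_i,\qquad t_\alpha=\max_i\,(y-y_i),$$
and define $m_\alpha$ by $0<m_\alpha\leq d_\alpha r$ and $m_\alpha\equiv y\pmod{d_\alpha r}$. The element is \emph{$r$-admissible} if, for every $\alpha\in R^+$,
\begin{equation}\label{adm}
\sum_{i=1}^k(y-y_i)<km_\alpha\qquad\text{and}\qquad\big(\mu(h_\alpha)>kd_\alpha r\ \Rightarrow\ y\geq t_\alpha+d_\alpha r\big).
\end{equation}
The correct form of \cite[Theorem 3]{KV} is the following.

\begin{cor}
Let $\bmu\in\mathcal P(\mu,k)$ and $r\in\bn$. The embedding \eqref{kvmap} of graded $\lie I[t]$-modules exists if and only if $\bmu$ is pre-admissible and
\begin{equation}\label{sharp}
t_\alpha\leq m_\alpha\quad\text{for all }\alpha\in R^+.
\end{equation}
Every such element is $r$-admissible.
\end{cor}
\begin{proof}
Pre-admissibility says that \eqref{wall} never holds with $s=0$. Given this, compatibility says that no multiple of $d_\alpha r$ lies strictly between $y-t_\alpha$ and $y$. The largest multiple smaller than $y$ is $y-m_\alpha$, so this is \eqref{sharp}, and Theorem~\ref{embed} applies.

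For the last claim, \eqref{sharp} gives $\sum_i(y-y_i)\leq(k-1)m_\alpha<km_\alpha$. If $\mu(h_\alpha)>kd_\alpha r$, then $y>d_\alpha r$, and so $y-t_\alpha\geq y-m_\alpha\geq d_\alpha r$.
\end{proof}

Condition \eqref{sharp} is automatic when $t_\alpha\leq1$ for all $\alpha$, as for the type $A$ family in \cite[Section 4.5]{KV}. For the other admissible elements produced there, each root has $t_\alpha\leq1$ or $t_\alpha=2\leq m_\alpha$. So all of these do give embeddings.

\subsection{}\label{counter} In general \eqref{adm} does not imply \eqref{sharp}.

\begin{example}
Let $\lie g=\lie{sl}_2$, with positive root $\alpha$ and fundamental weight $\varpi$. Take $r=1$, $k=4$ and
$$\bmu=(-3\varpi,-3\varpi,-2\varpi,-\varpi),\qquad\mu=-9\varpi.$$
Then $y=3$, $m_\alpha=1$ and $\sum_i(y-y_i)=3<4$. The second condition in \eqref{adm} is vacuous, so $\bmu$ is $1$-admissible. However $t_\alpha=2>m_\alpha$.

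To see the failure directly, take $\beta=\alpha+2\delta$. The integers $\lambda_i(h_\beta)$ are $-1,-1,0,1$, and $\lambda(h_\beta)=-1$. Lemma~\ref{string} gives
$$x_\beta^2v_\mu=0,\qquad x_\beta^2u=2\,x_\beta v_{\mu_1}\otimes x_\beta v_{\mu_2}\otimes v_{\mu_3}\otimes v_{\mu_4}\neq0.$$
Each $v_{\mu_i}$ is killed by $x_\alpha^-\otimes t\bc[t]$ and $\lie h\otimes t\bc[t]$, so it spans the lowest $\lie h$-weight space of $\D^1_{\mu_i}$. Hence $u$ spans the $\mu$-weight space of the tensor product. It follows that every $\lie I[t]$-module map $\D_\mu^4\to\D^1_{\mu_1}\otimes\cdots\otimes\D^1_{\mu_4}$ is zero.
\end{example}

\begin{rem}
The gap in \cite[Section 4.4]{KV} is in the estimate which closes the check of the first group of relations. It enlarges the coefficients $|A\cap I_j|$ of the numbers $m_\alpha-j$, for $0\leq j\leq t_\alpha$. This gives an upper bound when these numbers are non-negative, which is condition \eqref{sharp}.
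\end{rem}

\subsection{} Compatible splittings are easy to find, and we can decide the conjecture of \cite[Section 4.5]{KV} on $1$-admissible elements. Recall that the fundamental weights of $\widehat{\lie g}$ are $\Lambda_0$ and $\Lambda_j=\varpi_j+\varpi_j(h_\theta)\Lambda_0$ for $1\leq j\leq n$. They all have level one precisely in types $A$ and $C$.

\begin{cor}
Every module $\D_\mu^\ell$ embeds into a tensor product of Demazure modules whose levels belong to $\{1,\varpi_1(h_\theta),\dots,\varpi_n(h_\theta)\}$. The sets $\mathcal P(\mu,k)$ all contain a $1$-admissible element if and only if $\lie g$ is of type $A$ or $C$.
\end{cor}
\begin{proof}
By (K1) we can write $\mu+\ell\Lambda_0\equiv w(\Lambda_{j_1}+\dots+\Lambda_{j_k})$ modulo $\bz\delta$. Define $\mu_i$ and $r_i$ by $w\Lambda_{j_i}\equiv\mu_i+r_i\Lambda_0$. The values of these weights on $h_\beta$ are all non-negative if $w^{-1}\beta$ is positive, and all non-positive otherwise. So they are compatible, and Theorem~\ref{embed} gives the first claim. In types $A$ and $C$ all $r_i$ equal $1$, so $k=\ell$ and the tuple is $1$-admissible by Corollary~\ref{admissible}.

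In the other types choose $j$ with $\varpi_j(h_\theta)\geq2$. Evaluating on the simple coroots shows that the only pre-admissible elements of $\mathcal P(\varpi_j,2)$ are $(\varpi_j,0)$ and $(0,\varpi_j)$. For $r=1$ and $\alpha=\theta$, the first condition in \eqref{adm} reads $\varpi_j(h_\theta)<2$, which fails.
\end{proof}

\section{Simplified presentations}\label{section4}

\subsection{} Fix $\mu\in P$ and $k\in\bn$. For $\alpha\in R^\mp(\mu)$ define integers $s_\alpha$ and $n_\alpha$ by
$$\mp\mu(h_\alpha)=(s_\alpha-1)d_\alpha k+n_\alpha,\qquad0<n_\alpha\leq d_\alpha k.$$
The following is the presentation of \cite[Section 4.1]{KV}. The $\lie g$-stable case is due to \cite{CV}.

\begin{thm}\label{presentation}
The $\lie I[t]$-module $\D_\mu^k$ is generated by $v=v_\mu$ with the defining relations $(h\otimes t^s)v=\delta_{s,0}\mu(h)v$ for $h\in\lie h$, $s\in\bz_+$, together with
\begin{align}
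&(x_\alpha^-\otimes t\bc[t])v=0,\quad(x_\alpha^+\otimes1)^{-\mu(h_\alpha)+1}v=0,&&\alpha\in R^-(\mu),\label{rel1}\\
&(x_\alpha^+\otimes\bc[t])v=0,\quad(x_\alpha^-\otimes t)^{\max\{0,\,\mu(h_\alpha)-d_\alpha k\}+1}v=0,&&\alpha\in R^+(\mu),\label{rel2}\\
&(x_\alpha^\pm\otimes t^{s_\alpha})v=0,\quad(x_\alpha^\pm\otimes t^{s_\alpha-1})^{n_\alpha+1}v=0\ \text{ if }n_\alpha<d_\alpha k,&&\alpha\in R^\mp(\mu).\label{rel3}
\end{align}
A relation in \eqref{rel3} is omitted if it involves $x_\alpha^-\otimes1$, which does not belong to $\lie I[t]$.
\end{thm}

\subsection{}\label{rankone} The proof treats one root $\alpha$ at a time. For $a\in\bz_+$ we make one of the two choices
\begin{equation}\label{choices}
e_a=x_\alpha^+\otimes t^a,\ \ f=x_\alpha^-\otimes t,\qquad\text{or}\qquad e_a=x_\alpha^-\otimes t^{a+1},\ \ f=x_\alpha^+\otimes1.
\end{equation}
In both cases the $e_a$ commute, and the elements $g_a=[e_a,f]=\pm h_\alpha\otimes t^{a+1}$ satisfy $[g_a,e_b]=2e_{a+b+1}$. Let $v$ be a vector in an $\lie I[t]$-module which is killed by $f$ and by all $g_a$. Applying the $g_a$ shows that
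\begin{equation}\label{shift}
e_bv=0\ \Longrightarrow\ e_{b'}v=0\quad\text{for all }b'\geq b.
\end{equation}

\begin{prop}
Let $N=q\ell+m$ for integers $q\geq0$ and $0<m\leq\ell$. Suppose that $e_0^{N+1}v=0$, that $e_{q+1}v=0$, and, if $m<\ell$, that $e_q^{m+1}v=0$. Then $e_a^{\max\{0,N-a\ell\}+1}v=0$ for all $a\in\bz_+$.
\end{prop}
\begin{proof}
By \eqref{shift} we have $e_av=0$ for $a>q$, so only $1\leq a\leq q$ remains. Put $E=\sum_{j\geq0}e_jz^j$ and $G=\sum_{j\geq0}g_jz^j$. Each $E^bv$ is a polynomial in $z$. We bound its degree in two ways, with the convention $\deg0=-\infty$.

We have $[f,E]=-G$, $[G,E]=2\,\partial_zE$ and $Gv=0$. Hence $GE^jv=2\,\partial_z(E^jv)$, and
$$fE^{b+1}v=-\sum_{j=0}^bE^{b-j}GE^jv=-(b+1)\,\partial_z(E^bv).$$
Iterating $j$ times and setting $z=0$, we see that $f^je_0^{j+b}v$ is a non-zero multiple of the coefficient of $z^j$ in $E^bv$. (This is Garland's identity \cite{G}.) So this coefficient vanishes for $j+b>N$, that is,
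\begin{equation}\label{bound1}
\deg E^bv\leq N-b\qquad(b\geq0).
\end{equation}
Next let $b\leq\ell$. A monomial of length $b$ in the $e_j$ which does not kill $v$ involves only $e_0,\dots,e_q$, and it has at most $m$ factors $e_q$. For $m=\ell$ the latter holds simply because $b\leq\ell$. Therefore
\begin{equation}\label{bound2}
\deg E^bv\leq(q-1)b+m\qquad(0\leq b\leq\ell).
\end{equation}

Now fix $1\leq a\leq q$ and put $p=N-a\ell=(q-a)\ell+m$. Using \eqref{bound1} for $b\geq\ell$ and \eqref{bound2} for $b\leq\ell$, we obtain $\deg E^bv\leq(a-1)b+p$ for all $b$. The polynomial $F=\sum_{j<a}e_jz^j$ has degree at most $a-1$, so the binomial formula gives
$$\deg\,(E-F)^{p+1}v\leq(a-1)(p+1)+p<a(p+1).$$
The coefficient of $z^{a(p+1)}$ in $(E-F)^{p+1}v$ is $e_a^{p+1}v$, which is therefore zero.
\end{proof}

\subsection{Proof of Theorem~\ref{presentation}} All the listed relations occur in Theorem~\ref{mathieu}, so we must derive the others from them. Let $v$ satisfy the listed relations, fix $\alpha\in R^+$ and put $\ell=d_\alpha k$. If $\alpha\in R^-(\mu)$, make the first choice in \eqref{choices} and put $N=-\mu(h_\alpha)$. Otherwise make the second choice and put $N=\mu(h_\alpha)-\ell$. In both cases $f$ and all $g_a$ kill $v$, and the relations to be derived are
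$$e_a^{\max\{0,N-a\ell\}+1}v=0\qquad(a\in\bz_+).$$
The one with $a=0$ is part of \eqref{rel1} or \eqref{rel2}. If $N\leq0$, it says that $e_0v=0$, and the others follow from \eqref{shift}. If $N>0$, then \eqref{rel3} supplies the remaining hypotheses of Proposition~\ref{rankone}, with $m=n_\alpha$, and with $q=s_\alpha-1$ for the first choice and $q=s_\alpha-2$ for the second. The proposition gives the required relations. \qed

\end{document}
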